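\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Meromorphic maps sharing general hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact number of general hyperplanes whose pull-back divisors determine a meromorphic map to $\PP^n$, $n\geq 2$. It is $2n+3$ for linearly nondegenerate maps, where Fujimoto's theorem requires $3n+2$, and it is $4n$ for nonconstant maps. More generally, it is $2n+2+\lfloor (2n-2)/r\rfloor$ for maps whose image spans a linear space of dimension at least $r$.
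\end{abstract}

\keywords{Uniqueness problem, meromorphic maps, hyperplane arrangements, rational normal scrolls}
\subjclass[2020]{32H30, 30D35, 14N20, 14N05}

\maketitle

\section{Introduction}

A classical theme of value distribution theory is that a meromorphic function is determined by a few of its fibers. By Nevanlinna's four-value theorem (\cite{N}), two nonconstant meromorphic functions on $\CC$ that take four general values at the same points, with the same multiplicities, are equal. Three values are too few, as $e^z$ and $e^{-z}$ show. In higher dimension the values become hyperplanes $H_1,\ldots,H_q\subset\PP^n$, and the \emph{uniqueness problem} asks how large $q$ must be so that two meromorphic maps $f,g:\CC^m\dashrightarrow\PP^n$ satisfy
\[
f^*H_i=g^*H_i\ \text{ for } i=1,\ldots,q\qquad\Longrightarrow\qquad f=g .
\]

In \cite{F75}, Fujimoto proves that $3n+2$ hyperplanes in general position suffice for linearly nondegenerate maps. In \cite{F76,F78} he lowers the number to $2n+3$ under the much stronger hypothesis that one of the maps has Zariski dense image; see also \cite{Z1}. Under that same hypothesis, Zhou deduces from Fujimoto's arguments that $2n+2$ hyperplanes suffice if they are \emph{general}, that is, chosen outside a proper algebraic subset (\cite{Z2}). To our knowledge, the leading term $3n$ for linearly nondegenerate maps has not been improved, even for general hyperplanes. A parallel line of work (\cite{Sm,CY}) ignores multiplicities, but assumes that $f$ and $g$ already agree on the preimages of the hyperplanes. We make no such assumption.

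In this paper we solve the uniqueness problem for general hyperplanes. Let $n\geq 2$, and consider maps whose image spans a linear space of dimension at least $r\geq 1$. We show that uniqueness holds if and only if
\[
q\ \geq\ 2n+2+\Big\lfloor \frac{2n-2}{r}\Big\rfloor .
\]
So the exact number is $2n+3$ for linearly nondegenerate maps, and $4n$ for maps that are merely nonconstant. Equivalently, two distinct maps sharing $2n+1+p$ general hyperplanes span linear spaces of dimension at most $(2n-2)/p$, and every dimension up to this bound occurs. This may be compared with the theorem of Fujimoto and Green (\cite{F72,G}) that a map omitting $n+p$ hyperplanes in general position spans a space of dimension at most $n/p$.

In Section 2, we follow Fujimoto and use Borel's theorem to pass from a pair of maps to a system of linear equations with monomial coefficients. We also check that only finitely many choices of monomials matter (Lemma \ref{finite}).

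In Section 3, we bound the linear span of the solutions of such a system (Proposition \ref{bound}). This is the main step. The proof counts transcendence degrees, and needs no classification of the monomials.

In Section 4, we deduce the uniqueness theorem (Theorem \ref{unique}) and an arithmetic counterpart (Corollary \ref{arithmetic}). Example \ref{special} shows that general position alone would not be enough.

In Section 5, we construct pairs of maps attaining the bound (Theorem \ref{sharp}). They come from scrolls through the points dual to the hyperplanes. The formula above is then Corollary \ref{exact}.

\section{Preliminaries}

Throughout, $n\geq 2$ and $m\geq 1$. We put $k=n+1$ and $V=\CC^{k}$, and $H_i\subset\PP^n$ is the zero set of a linear form $\ell_i\in V^*$. A statement holds for \emph{general} hyperplanes if it holds for all $\ell=(\ell_1,\ldots,\ell_q)$ in a dense Zariski open subset of $(V^*)^q$. We use the same letter for a meromorphic map $f:\CC^m\dashrightarrow\PP^n$ and for a reduced representation $f:\CC^m\to V$.

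\begin{Def}
Two meromorphic maps $f,g$ \emph{share} $H_1,\ldots,H_q$ if neither image lies in any $H_i$, and $f^*H_i=g^*H_i$ as divisors for all $i$. We write $\langle f\rangle\subset\PP^n$ for the linear span of the image of $f$.
\end{Def}

Thus $f$ is nonconstant when $\dim\langle f\rangle\geq 1$, and linearly nondegenerate when $\dim\langle f\rangle=n$.

Let $K=\CC(t_1,\ldots,t_e)$ be a field of rational functions, $e\geq 0$, and let $V_K=V\otimes K$. For $\varphi\in V^*$ and $h\in K$, consider the $K$-linear form
\[
\omega(\varphi,h):V_K\oplus V_K\to K,\qquad (x,y)\mapsto \varphi(y)-h\,\varphi(x).
\]

\begin{Def}\label{system}
A \emph{monomial system} consists of forms $\ell_i\in V^*$, constants $c_i\in\CC^*$ and Laurent monomials $\chi_i=t^{a_i}$, $a_i\in\ZZ^e$, for $i=1,\ldots,q$. Its \emph{multipliers} are $h_i=c_i\chi_i$ and its \emph{rows} are $\omega(\ell_i,h_i)$. We use the following notation.
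\begin{itemize}
\item $N\subset V_K\oplus V_K$ is the common kernel of the rows, $R$ is their rank, and $\nu=q-R$.
\item $\Pi\subset V$ is the smallest $\CC$-subspace such that $x\in\Pi\otimes K$ for all $(x,y)\in N$, and $r=\dim\Pi-1$.
\item $\Lambda_i=\{\varphi\in V^*:\omega(\varphi,h_i)\text{ vanishes on }N\}$, and $d_i=k-\dim\Lambda_i$.
\end{itemize}
The system is \emph{proper} if $\Lambda_i\neq V^*$ for all $i$.
\end{Def}

Note that $\ell_i\in\Lambda_i$. A proper system has $N\neq0$, so $R\leq 2n+1$. Deleting rows enlarges $N$, so it preserves properness and does not decrease $r$. Dividing all the $\chi_i$ by one monomial only rescales $y$, and does not change $R$, $\Pi$ or the $\Lambda_i$.

The next reduction goes back to \cite{F75}.

\begin{Lem}\label{borel}
If $f\neq g$ share $H_1,\ldots,H_q$, then there is a proper monomial system with forms $\ell_1,\ldots,\ell_q$ and $r\geq\dim\langle f\rangle$.
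\end{Lem}

\begin{proof}
The functions $h_i=\ell_i(g)/\ell_i(f)$ are entire and have no zeros. Modulo $\CC^*$ they generate a torsion-free abelian group. Let $t_1,\ldots,t_e$ represent a basis of it, so that $h_i=c_it^{a_i}$. By Borel's theorem, zero-free entire functions that are multiplicatively independent modulo constants are algebraically independent over $\CC$ (\cite[Proposition 4.5]{F75}). Hence we have a monomial system, with $K$ a subfield of the field $\mathcal M$ of meromorphic functions, and $(f,g)\in N\otimes_K\mathcal M$. In particular $f$ takes values in $\Pi$. If $\Lambda_i=V^*$ for some $i$, then $g=h_if$, and the two maps to $\PP^n$ are equal.
\end{proof}

The exponents $a_i$ are a priori unbounded. We control them by the standard argument for maximal cosets in a subvariety of a torus (compare \cite{La,BZ}).

\begin{Lem}\label{finite}
There is a finite list of tuples $(a_1,\ldots,a_q)$, depending only on $q$, with the following property. In any monomial system, the exponents can be replaced by a tuple from the list, keeping the forms and constants, without changing $R$, $\Pi$ or the $\Lambda_i$.
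\end{Lem}

\begin{proof}
Let $U\subset\ZZ^q$ be generated by the vectors $u\in\{0,\pm1,\pm2\}^q$ with $\sum u_ia_i=0$. Only finitely many subgroups $U$ arise. For each one, fix an isomorphism of $\ZZ^q/U$ modulo torsion with some $\ZZ^{e'}$, and let $a_i'$ be the image of the $i$-th basis vector. These tuples form the list. By construction, for $u\in\{0,\pm1,\pm2\}^q$ we have $\sum u_ia_i=0$ if and only if $\sum u_ia'_i=0$. Therefore a polynomial of degree at most $2$ in each of $q$ variables vanishes at $(c_it^{a_i})_i$ if and only if it vanishes at $(c_it^{a_i'})_i$.

Now $\varphi\in\Lambda_i$ exactly when appending the row $\omega(\varphi,h_i)$ does not raise the rank. Likewise $\varphi$ vanishes on $\Pi$ exactly when appending the row $(x,y)\mapsto\varphi(x)$ does not raise the rank. All the minors involved have degree at most $2$ in each multiplier, and the lemma follows.
\end{proof}

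We will also use the following fact. If $A,B$ are matrices of the same size over a subfield $D\subset\CC$, and $c\in\CC$ is transcendental over $D$, then
\begin{equation}\label{pencil}
\rank(A-cB)\ \geq\ \max\{\rank A,\rank B\}.
\end{equation}

\section{Generic monomial systems}

We call a monomial system \emph{generic} if the $qk$ coefficients of its forms are algebraically independent over $\QQ$. Nothing is assumed about its constants or its monomials. The goal of this section is Proposition \ref{bound}. Transcendence degrees are over $\QQ$ unless another field is indicated.

\subsection{Moving the constants}

We begin with some linear algebra.

\begin{Lem}\label{basic}
In a generic proper system, the following hold.
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item For each $i$, the number of indices $j$ with $h_j=h_i$ is at most $\dim\Lambda_i\leq n$.
\item Let $h\neq h'$, and let $(\varphi_a)$ and $(\psi_b)$ be two families in $V^*$, each linearly independent. Then the forms $\omega(\varphi_a,h)$ and $\omega(\psi_b,h')$ together are independent over $K$.
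\item Any $n+2$ or fewer rows are independent.
\end{enumerate}
\end{Lem}

\begin{proof}
Any $k$ of the $\ell_j$ are independent, and those with $h_j=h_i$ lie in $\Lambda_i\neq V^*$. This gives (1). For (2), write $\omega(\varphi,h)=\varphi\otimes(-h,1)$, and note that $(-h,1),(-h',1)$ is a basis of $K^2$. For (3), a relation among the rows with coefficients $u_j$ gives $\sum u_j\ell_j=\sum u_jh_j\ell_j=0$. Among $n+2$ of the forms there is only one relation up to scale, and it involves all of them. So the $n+2$ multipliers would be equal, contrary to (1).
\end{proof}

Put $\gamma=3$ if all the monomials $\chi_i$ are equal, and $\gamma=2$ otherwise. We say that a generic system is \emph{normalized} if
\begin{equation}\label{normalized}
\trdeg\QQ(\ell,c)\ \geq\ qk+\gamma .
\end{equation}

\begin{Lem}\label{normalize}
A generic proper system with $\nu\geq1$ can be normalized by changing its constants. This can be done so that $R$ and the $\Lambda_i$ are unchanged and $r$ does not decrease.
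\end{Lem}

\begin{proof}
Suppose first that $\chi_1\neq\chi_2$, say. Choose $s_0,s_1,\ldots,s_e\in\CC$ algebraically independent over $\QQ(\ell,c)$, and replace $c_i$ by $s_0\,\chi_i(s_1,\ldots,s_e)\,c_i$. This amounts to substituting $s_jt_j$ for $t_j$ and multiplying $y$ by $s_0$. So $R$, $\Pi$ and the $\Lambda_i$ are unchanged. The new $c_1,c_2$ are algebraically independent over $\QQ(\ell)$.

Now suppose that all monomials are equal. We may take them to be $1$. Since the rows are dependent, parts (1) and (2) of Lemma \ref{basic} show that the $c_i$ take at least three values. Choose $s_1,\ldots,s_4$ algebraically independent over $\QQ(\ell,c)$, and replace $c_i$ by $(s_3+s_4c_i)/(s_1+s_2c_i)$. As $\mathrm{PGL}_2$ is triply transitive on $\PP^1$, we get \eqref{normalized}. The new kernel is the image of $N$ under
\[
(x,y)\mapsto(s_1x+s_2y,\ s_3x+s_4y),
\]
so $R$ and the $\Lambda_i$ are unchanged. Here $N$ is defined over $\QQ(\ell,c)$, and $\dim\Pi$ is the rank of the first projection on $N$. By \eqref{pencil}, it does not decrease.
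\end{proof}

\subsection{Exceptional multipliers}

Once $N$ and $h_i$ are known, the form $\ell_i$ satisfies $d_i$ linear conditions. We call $h_i$ \emph{exceptional} if $d_i\leq r$. The next lemma is the heart of the argument.

\begin{Lem}\label{exceptional}
In a normalized proper system with $\nu\geq2$, all exceptional multipliers are equal.
\end{Lem}

\begin{proof}
Suppose not. Renumber so that $h_1\neq h_2$, $d_1\leq d_2\leq r$, and $d_i\geq d_2$ for all $i$ in
\[
I=\{i: h_i\neq h_1,\ h_i\neq h_2\}.
\]
For $j=1,2$, let $\lambda_j=\dim\Lambda_j=k-d_j$, and let $\mu_j$ be the number of indices with multiplier $h_j$. Then $\lambda_2\leq\lambda_1$, and $\mu_j\leq\lambda_j$ by Lemma \ref{basic}. We will estimate in two ways the number of parameters on which $N$ depends.

\smallskip
\noindent\textbf{The field of definition.}
Take the basis of $N$ in reduced echelon form. Write each entry in lowest terms, with a denominator that is monic for a fixed monomial order. Let $D\subset\CC$ be the algebraic closure of the field generated by all the coefficients, and let $\delta=\trdeg D<\infty$. Then $N$ is defined over $D(t)$. Moreover, if $N$ is defined over $F(t)$ for a subfield $F\subset\CC$, then $D\subset\overline F$.

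Choose a basis $(x_s,y_s)$ of $N$ with entries in $D[t]$. The space $\Lambda_i$ is the kernel of
\[
\varphi\ \longmapsto\ \big(\varphi(y_s)\big)_s-c_i\big(\chi_i\,\varphi(x_s)\big)_s .
\]
On taking coefficients in $t$, this becomes a matrix $A-c_iB$ with $A,B$ over $D$ and $\rank B=r+1$. So $\Lambda_i$ is defined over $D(c_i)$. By \eqref{pencil}, $c_i\notin D$ implies $d_i\geq r+1$. In particular $c_1,c_2\in D$.

For $i\in I$, put $\tau_i=\trdeg_D D(\ell_i,c_i)$. If $c_i\in D$, then $\tau_i\leq k-d_i$. If $c_i\notin D$, then $\tau_i\leq 1+k-d_i\leq k-r$. In both cases
\begin{equation}\label{tau}
\tau_i\leq\lambda_2 .
\end{equation}

\smallskip
\noindent\textbf{A lower bound for $\delta$.}
Adjoining all the forms and constants to $D$ and using \eqref{normalized}, we get
\begin{equation}\label{lower}
qk+2\ \leq\ \delta+\mu_1\lambda_1+\mu_2\lambda_2+\sum_{i\in I}\tau_i .
\end{equation}

\smallskip
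\noindent\textbf{An upper bound for $\delta$.}
Bases of $\Lambda_1$ and $\Lambda_2$, with multipliers $h_1$ and $h_2$, give $\lambda_1+\lambda_2$ forms vanishing on $N$. By Lemma \ref{basic} they are independent. Their span contains all rows with index outside $I$. So we can complete them to a basis of the row space using the rows indexed by a set $I'\subset I$, where $|I'|=R-\lambda_1-\lambda_2$.

For $i\in I'$, let $X_i\subset V^*\times\CC$ be the smallest subvariety defined over $D$ that contains $(\ell_i,c_i)$. It is irreducible of dimension $\tau_i$, and $\omega(\varphi,c\chi_i)$ vanishes on $N$ for every $(\varphi,c)\in X_i$. Thus each point of the irreducible $D$-variety
\[
X=\Lambda_1^{\lambda_1}\times\Lambda_2^{\lambda_2}\times\prod_{i\in I'}X_i
\]
gives $R$ forms vanishing on $N$. They are independent at one point of $X$, hence also at a point $\xi\in X(\CC)$ that is generic over $D$. At $\xi$ they therefore cut out $N$. So $N$ is defined over $F(t)$, where $F=\QQ(\xi,c_1,c_2)$, and $D\subset\overline F$. It follows that $\trdeg F=\delta+\dim X$. Since $F$ has $Rk+|I'|+2$ generators,
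\begin{equation}\label{upper}
\delta+\lambda_1^2+\lambda_2^2+\sum_{i\in I'}\tau_i\ \leq\ Rk+|I'|+2 .
\end{equation}

\smallskip
\noindent\textbf{Comparison.}
Adding \eqref{lower} and \eqref{upper} gives
\[
\nu k\ \leq\ |I'|-\lambda_1(\lambda_1-\mu_1)-\lambda_2(\lambda_2-\mu_2)+\sum_{i\in I\setminus I'}\tau_i .
\]
The set $I\setminus I'$ has $\nu+(\lambda_1-\mu_1)+(\lambda_2-\mu_2)$ elements. By \eqref{tau} and $\lambda_2\leq\lambda_1$, we obtain $\nu k\leq|I'|+\nu\lambda_2$. As $R\leq 2k-1$, this means
\[
\nu d_2\ \leq\ R-\lambda_1-\lambda_2\ \leq\ d_1+d_2-1\ <\ 2d_2,
\]
which contradicts $\nu\geq2$.
\end{proof}

Call $B\subset\{1,\ldots,q\}$ \emph{admissible} if it indexes a basis of the row space and contains every index with an exceptional multiplier.

\begin{Cor}\label{count}
A normalized proper system with $\nu\geq 2$ has an admissible set, and
\[
\nu r\leq R-\gamma .
\]
If equality holds, then for every admissible $B$ the coefficients of the $\ell_j$ and the constants $c_j$, $j\in B$, are together algebraically independent over $\QQ$.
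\end{Cor}

\begin{proof}
By Lemmas \ref{exceptional} and \ref{basic}, the rows with an exceptional multiplier are independent, so admissible sets exist. Let $B$ be one, and put $F=\QQ(\ell_j,c_j:j\in B)$. Then $N$ is defined over $F(t)$. For $i\notin B$, the space $\Lambda_i$ is defined over $F(c_i)$ and has dimension at most $k-r-1$. Hence $\trdeg_FF(\ell_i,c_i)\leq k-r$, and
\[
qk+\gamma\ \leq\ \trdeg F+\nu(k-r)\ \leq\ R(k+1)+\nu(k-r).
\]
Both statements follow, because $q=R+\nu$.
\end{proof}

\subsection{The span of the kernel}

Corollary \ref{count} gives $\nu r\leq 2n-1$, which is one more than the truth. To exclude equality, we study $2n+1$ rows whose constants are also generic.

\begin{Lem}\label{span}
Consider a monomial system with $2n+1$ rows, in which the coefficients of the forms and the constants are together algebraically independent over $\QQ$. Suppose that the most frequent monomial occurs $2n+1-w$ times. Then $R=2n+1$ and
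\[
\min\{n,w\}\ \leq\ r\ \leq\ w .
\]
\end{Lem}

\begin{proof}
Order the rows so that equal monomials are consecutive and the most frequent one comes first. For $a=1,\ldots,n$, pair the index $a$ with $a'=a+n+1$, and call $a$ \emph{mixed} if $\chi_a\neq\chi_{a'}$. There are $\min\{n,w\}$ mixed indices.

Keep the multipliers, and specialize the forms to
\[
\ell_{n+1}=x_0,\qquad \ell_a=x_a,\qquad \ell_{a'}=x_a-x_0 .
\]
The multipliers are distinct. So the specialized system has rank $2n+1$, and its kernel is spanned by a vector with
\[
x_0=1,\qquad x_a=\frac{h_{n+1}-h_{a'}}{h_a-h_{a'}}\quad(a=1,\ldots,n).
\]
For mixed $a$, the binomial $h_a-h_{a'}$ vanishes on a nonempty hypersurface of the torus $(\CC^*)^e$. It has no factor in common with $h_{n+1}-h_{a'}$, or with $h_b-h_{b'}$ for $b\neq a$. Indeed, a common factor would give a nontrivial multiplicative relation among the constants. So $x_a$ has a pole along a divisor where no other coordinate has one. Hence $x_0$ and the $x_a$ with $a$ mixed are linearly independent over $\CC$.

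It follows that the original system also has rank $2n+1$. Its kernel is spanned by the vector $(x,y)$ of signed maximal minors, and $r+1$ is the dimension of the $\CC$-span of the coordinates of $x$. This dimension cannot increase under specialization. Therefore $r\geq\min\{n,w\}$.

For the other inequality, we may assume that the most frequent monomial is $1$. The corresponding $2n+1-w$ rows have constant coefficients. They cut out a subspace of dimension $w+1$ that is defined over $\CC$ and contains $N$. So $\dim\Pi\leq w+1$.
\end{proof}

\begin{Prop}\label{bound}
Consider a generic proper monomial system with $\nu\geq2$.
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item If all its monomials are equal, then $\nu r\leq R-3$.
\item In all cases, $\nu r\leq 2n-2$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{normalize} we may assume that the system is normalized. Then (1) is Corollary \ref{count}.

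Suppose that (2) fails. By Corollary \ref{count}, we have $\gamma=2$, $R=2n+1$ and $\nu r=2n-1$. In particular $1\leq r\leq n-1$. Equality holds in that corollary, so Lemma \ref{span} applies to the rows of any admissible set. These rows have kernel $N$. As $r<n$, the lemma gives $w=r$. That is:
\begin{equation}\label{frequent}
\begin{gathered}
\text{in every admissible set, the most frequent monomial}\\
\text{occurs exactly $2n+1-r$ times.}
\end{gathered}
\end{equation}
Also, the constants in an admissible set are distinct. So by Lemma \ref{exceptional}, at most one index has an exceptional multiplier.

Fix an admissible set $B$, and assume that its most frequent monomial is $1$. Let $J=\{i:\chi_i\neq1\}$, so that $|B\cap J|=r$. We claim that $J\subset B$. Otherwise take $i\in J\setminus B$. By Lemma \ref{basic}(3), the expression of row $i$ in terms of the rows of $B$ involves at least $n+2$ of them. So it involves a row $j\notin J$ whose multiplier is not exceptional. Then $(B\setminus\{j\})\cup\{i\}$ is admissible. In it the monomial $1$ occurs $2n-r\geq n+1$ times, so it is still the most frequent. This contradicts \eqref{frequent}, and the claim is proved.

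Now delete the $r$ rows in $J$. We get a generic proper system with all monomials equal to $1$. Denote its invariants by $R_0,\nu_0,r_0$. Its kernel is defined over $\CC$ and contains $N$, so it has dimension at least $r+1$. Hence
\[
R_0\leq 2n+1-r,\qquad \nu_0=q-r-R_0\geq\nu,\qquad r_0\geq r .
\]
Part (1) gives $\nu r\leq\nu_0r_0\leq R_0-3<2n-1$, a contradiction.
\end{proof}

\section{Uniqueness}

We now pass from algebraically independent coefficients to a Zariski open set, and return to meromorphic maps.

\begin{Lem}\label{open}
Let $q=2n+1+p$ with $p\geq1$. There is a dense Zariski open set $\Omega\subset(V^*)^q$, defined over $\QQ$, such that every proper monomial system with $\ell\in\Omega$ satisfies $pr\leq 2n-2$.
\end{Lem}

\begin{proof}
For $p=1$ there is nothing to prove, since $r\leq n\leq 2n-2$. Let $p\geq2$, and let $\Sigma$ be the set of $\ell$ that occur in a proper system with $pr>2n-2$. By Lemma \ref{finite}, we need only consider finitely many tuples of exponents. For each tuple, $R$, $\Pi$ and the $\Lambda_i$ are described by the vanishing or nonvanishing of coefficients of minors, as in the proof of that lemma. So $\Sigma$ is constructible over $\QQ$, by Chevalley's theorem.

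A proper system has $\nu\geq p$. By Proposition \ref{bound}, $\Sigma$ contains no point with algebraically independent coordinates. Hence $\Sigma$ is not dense, and we take $\Omega$ to be the complement of its closure.
\end{proof}

\begin{Thm}\label{unique}
Let $p\geq1$, and let $H_1,\ldots,H_{2n+1+p}\subset\PP^n$ be general hyperplanes. If two distinct meromorphic maps $f,g:\CC^m\dashrightarrow\PP^n$ share them, then
\[
\dim\langle f\rangle\leq\frac{2n-2}{p}\qquad\text{and}\qquad\dim\langle g\rangle\leq\frac{2n-2}{p}.
\]
\end{Thm}

\begin{proof}
Take $\ell\in\Omega$. The first inequality follows from Lemmas \ref{borel} and \ref{open}, and the second by symmetry.
\end{proof}

For $p=2$ the bound is $n-1$, and for $p=2n-1$ it is less than $1$. This gives:

\begin{Cor}\label{twocases}
Suppose that $f$ and $g$ share $q$ general hyperplanes. Then $f=g$ in each of the following cases:
\begin{itemize}
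\item $q\geq 2n+3$ and $f$ is linearly nondegenerate.
\item $q\geq 4n$ and $f$ is nonconstant.
\end{itemize}
\end{Cor}

\begin{Ex}\label{special}
Theorem \ref{unique} fails for some hyperplanes in general position, however many there are. Let $V$ be the space of polynomials of degree at most $n$ in a variable $\theta$. Let $\ell_1,\ldots,\ell_q$ be the evaluations at distinct numbers $b_i\neq0,1$. Any $n+1$ of these forms are independent. For $z\in\CC^m$ put
\[
u(z)=\sum_{j=0}^{n-1}e^{jz_1}\theta^j,\qquad f=\theta\,u,\qquad g=(\theta-1)\,u .
\]
Then $\ell_i(g)/\ell_i(f)=(b_i-1)/b_i$. So $f\neq g$ share all $q$ hyperplanes, while $\dim\langle f\rangle=n-1$.
\end{Ex}

Lemma \ref{open} is purely algebraic. If we replace Borel's theorem by a theorem of Laurent, we get a statement about points. It applies, for instance, to the group of $S$-units of a number field.

\begin{Cor}\label{arithmetic}
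Let $q=2n+1+p$ and $\ell\in\Omega$, and let $\Gamma\subset\CC^*$ be a finitely generated group. Consider all pairs of distinct points $[x],[y]\in\PP^n$ that have representatives with
\[
\ell_i(y)=h_i\,\ell_i(x),\qquad h_i\in\Gamma\quad(i=1,\ldots,q).
\]
These points lie in finitely many linear spaces of dimension at most $(2n-2)/p$. In particular, for $q\geq 4n$ there are only finitely many such pairs.
\end{Cor}

\begin{proof}
Let $S_R\subset\Gamma^q$ be the set of tuples $h$ that arise from such a pair and for which the $q$ equations have rank $R$. By \cite{La}, the Zariski closure of any subset of $\Gamma^q$ in $(\CC^*)^q$ is a finite union of translates of subtori. Let $Z$ be a component of the closure of $S_R$, and parametrize it by $h_i=c_it^{a_i}$. Since $S_R\cap Z$ is dense in $Z$, this monomial system has rank $R$.

At a point of $S_R\cap Z$, some $R\times R$ minor is nonzero. By Cramer's rule, a basis of $N$ specializes to a basis of the solutions at that point. So every corresponding pair has $x\in\Pi$, and the system is proper because $[x]\neq[y]$. Lemma \ref{open} bounds $\dim\Pi$. There are finitely many $R$ and $Z$, and the roles of $x$ and $y$ are symmetric.
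\end{proof}

\section{Sharpness}

In this section we show that every dimension allowed by Theorem \ref{unique} occurs. Our maps will parametrize rational normal curves of degree $r$, and all but $r+1$ of the multipliers will be constant.

\subsection{Scrolls through general points}

We first deal with the constant multipliers. Geometrically, the next proposition says that $s$ general points of the dual projective space lie on a rational normal scroll of codimension $r$, away from its vertex. Interpolation for smooth scrolls is a theorem of Landesman (\cite{L}). Our scrolls are cones when $n>2r+1$, so we give a direct proof.

\begin{Prop}\label{scroll}
Let $1\leq r\leq n-1$, $p=\lfloor(2n-2)/r\rfloor$ and $s=2n+p-r$. For a Zariski dense set of tuples $(\ell_1,\ldots,\ell_s)$, there are a vector space $E$ of dimension $r+1$ and linear maps $F_0,G_0:E\to V$ such that:
\begin{enumerate}[label={\textup{(\roman*)}}]
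\item $aF_0+bG_0$ is injective for all $[a:b]\in\PP^1$;
\item for each $i$, the forms $\ell_iF_0$ and $\ell_iG_0$ span a one-dimensional subspace of $E^*$.
\end{enumerate}
\end{Prop}

\begin{proof}
We treat quadrics separately.

\smallskip
\noindent\textbf{Case $r=1$.}
Here $s=4n-3$. The quadrics of rank at most $4$ in $\PP(V^*)$ form a projective variety of dimension $4n-3$. So one of them, say $Q$, passes through $s$ given general points $\ell_i$. It has rank at least $3$, since two hyperplanes contain at most $2n<s$ of the points. It is also smooth at each $\ell_i$. Indeed, the quadrics of rank at most $4$ that are singular at a given point form a family of dimension $\max\{2,4n-7\}<s-1$, so none of them contains the other $s-1$ points.

Write $Q=v_1v_4-v_2v_3$ with $v_j\in V$. Let $F_0,G_0:\CC^2\to V$ have columns $(v_1,v_2)$ and $(v_3,v_4)$. If (i) failed, row and column operations would make one of the $v_j$ zero, and $Q$ would have rank at most $2$. Property (ii) holds because $\ell_i$ is a smooth point of $Q$.

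\smallskip
\noindent\textbf{Case $r\geq2$.}
Put $\mu=p-1\geq1$. Then
\begin{equation}\label{numerics}
s=2k-(r+1)+\mu,\qquad \mu(r+1)\leq s-3,\qquad r+\mu\leq n .
\end{equation}
The first inequality restates $pr\leq2n-2$. The second follows from it, because $(r-2)(n-1-r)\geq0$ gives $(2n-2)/r\leq n+1-r$.

We start from a special configuration. Give $\CC^s$ the coordinatewise product and the pairing $\langle u,v\rangle=\sum u_iv_i$. Let $\theta\in\CC^s$ list the $s$-th roots of unity. The powers $\theta^j$, $j\in\ZZ/s$, form a basis, and $\langle\theta^i,\theta^j\rangle\neq0$ exactly when $i+j\equiv0$. Let $P_j$ be the span of $1,\theta,\ldots,\theta^j$. These spaces are the Hadamard powers of the line $P_1$, as described in \cite[\S3]{BCK}.

Consider the pairs of subspaces $(X,W)$ of $\CC^s$ with
\begin{gather*}
X\subset P_{r+2}^\perp,\qquad \dim X=\mu,\qquad \dim(X+\theta X)=2\mu,\\
P_{r+1}\subset W\subset(X+\theta X)^\perp,\qquad\dim W=k .
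\end{gather*}
By \eqref{numerics}, $r+2\leq k\leq s-2\mu$. So these pairs form a Grassmann bundle over an open subset of a Grassmannian. We claim that each of the following open conditions holds for some pair:
\begin{enumerate}[label=(\alph*)]
\item the multiplication map $X\otimes P_r\to\CC^s$ is injective;
\item $\{x\in W:\theta x\in W\}=P_r$.
\end{enumerate}

For (a), note that $P_{r+2}^\perp$ is spanned by $\theta,\ldots,\theta^{s-r-3}$. By \eqref{numerics}, it contains the span $X$ of the $\theta^{1+(r+1)j}$, $0\leq j<\mu$. The products of these vectors with $1,\ldots,\theta^r$ are distinct basis vectors, as required.

For (b), consider the cyclic word
\[
1^{r+2}\;00\;(100)^{\mu-1}\,(10)^{n-r-\mu},
\]
with positions numbered from $0$. It has length $s$ and contains $k$ ones. Let $W$ be spanned by the $\theta^j$ such that position $j$ holds a one. Let $X$ be spanned by the $\theta^{-j}$ such that positions $j-1$ and $j$ both hold a zero. The subword $00$ occurs $\mu$ times, without overlaps, so $(X,W)$ is one of our pairs. The subword $11$ occurs only in the first block, which gives (b).

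By irreducibility, some pair $(X,W)$ satisfies both (a) and (b). Identify $V$ with $W$, and let $\ell^0_i$ be the restriction of the $i$-th coordinate of $\CC^s$. For $\ell\in(V^*)^s$ and $c\in\CC^s$, define
\[
M(\ell,c):V\oplus V\to\CC^s,\qquad(x,y)\mapsto\big(\ell_i(y)-c_i\ell_i(x)\big)_i .
\]
By (b), the kernel of $M(\ell^0,\theta)$ is $\{(x,\theta x):x\in P_r\}$. So its rank is $s-\mu$, and the orthogonal complement of its image is $X$. The normal space at $M(\ell^0,\theta)$ to the manifold of matrices of rank $s-\mu$ is therefore $(X\otimes P_r)^*$. A variation $\dot c$ of $c$ has normal component
\[
\xi\otimes x\ \longmapsto\ -\langle\dot c,\xi x\rangle .
\]
By (a), every normal vector arises in this way. The implicit function theorem now gives, for every $\ell$ near $\ell^0$, a vector $c$ near $\theta$ such that $M(\ell,c)$ has rank $s-\mu$.

Let $E$ be the kernel of $M(\ell,c)$, and let $F_0,G_0$ be its two projections to $V$. Then $\ell_iG_0=c_i\ell_iF_0$. At $(\ell^0,\theta)$, property (i) holds because multiplication by $a+b\theta$ is injective on $P_r$. There we also have $\ell_iF_0\neq0$, because $1\in P_r$. Both conditions are open. So (i) and (ii) hold on a Euclidean neighborhood of $\ell^0$, which is Zariski dense.
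\end{proof}

\subsection{Rational normal curves}

The next lemma produces the curve that accounts for the remaining hyperplanes.

\begin{Lem}\label{curve}
Let $E$ have dimension $r+1$. Let $A,B:E\to Y$ be linear maps of rank $r$ with distinct kernels, and let $\alpha,\beta\in Y^*$ be linearly independent. Assume one of the following:
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item $\dim Y=r+1$, $\im A=\ker\alpha$ and $\im B=\ker\beta$;
\item $\dim Y=r$, $\alpha A$ is nonzero on $\ker B$, and $\beta B$ is nonzero on $\ker A$.
\end{enumerate}
Then, for a general basis $(y_i)$ of $Y^*$, there are constants $c_i\in\CC^*$ and a basis $x_0,\ldots,x_r$ of $E$ such that $x(t)=\sum x_at^a$ satisfies
\[
y_i\big(Bx(t)\big)=c_i\,t\,y_i\big(Ax(t)\big)\ \text{ for all }i,\qquad \beta\big(Bx(t)\big)=t\,\alpha\big(Ax(t)\big).
\]
\end{Lem}

\begin{proof}
Let $\mathcal C=\{C\in\mathrm{GL}(Y):\beta C=\alpha\}$, an open subset of an affine space. For $C\in\mathcal C$ we have $\im CA=\im B$. So $B-tCA:E\to\im B$ is given by an $r\times(r+1)$ matrix. Its signed maximal minors form a polynomial vector $x(t)$ of degree at most $r$ with
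\begin{equation}\label{shift}
Bx(t)=t\,CAx(t).
\end{equation}
Let $\mathcal C^\circ\subset\mathcal C$ be the open set where the coefficients of $x(t)$ form a basis of $E$.

We show that $\mathcal C^\circ\neq\emptyset$. Let $x_0$ span $\ker B$ and let $x_r$ span $\ker A$. It suffices to complete these to a basis $x_0,\ldots,x_r$ and to find $C\in\mathcal C$ with
\begin{equation}\label{chain}
CAx_{a-1}=Bx_a\qquad(a=1,\ldots,r).
\end{equation}
Indeed, the matrix is then bidiagonal in the bases $(x_a)$ and $(Bx_a)_{a\geq1}$, and its vector of minors is a nonzero constant multiple of $\sum x_at^a$.

In case (1), complete the basis in any way. Then \eqref{chain} defines an isomorphism $\ker\alpha\to\ker\beta$, which extends to an element of $\mathcal C$. In case (2), scale so that $\alpha Ax_0=\beta Bx_r=1$. Take a basis $z_1,\ldots,z_{r-1}$ of $\ker\alpha A\cap\ker\beta B$, and put $x_a=z_a+x_0+x_r$ for $0<a<r$. Then $\alpha Ax_{a-1}=1=\beta Bx_a$ for $a=1,\ldots,r$, so \eqref{chain} defines an element of $\mathcal C$.

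Now take a general basis $(y_i)$, and write $\alpha=\sum\alpha_iy_i$ and $\beta=\sum\beta_iy_i$. Put $c_i=\alpha_i/\beta_i$, and define $C\in\mathcal C$ by $y_iC=c_iy_i$. The map $(y_i)\mapsto C$ is dominant. To see this, note that its image contains every $C\in\mathcal C$ that has distinct eigenvalues and for which $\beta,\beta C,\beta C^2,\ldots$ span $Y^*$. That set is open. It is nonempty because $\alpha,\beta$ are independent, so that some basis has $\beta_i=1$ and $\alpha_i=i$ for $i=1,\ldots,\dim Y$. Hence a general basis gives $C\in\mathcal C^\circ$. Applying $y_i$ and $\beta$ to \eqref{shift} finishes the proof.
\end{proof}

\subsection{The exact number of hyperplanes}

We can now build the examples.

\begin{Thm}\label{sharp}
Let $1\leq r\leq n$ and $p\geq 1$ satisfy $pr\leq2n-2$. Then $2n+1+p$ general hyperplanes are shared by two distinct holomorphic maps $f,g:\CC^m\to\PP^n$ with $\dim\langle f\rangle=\dim\langle g\rangle=r$.
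\end{Thm}

\begin{proof}
Since we can forget hyperplanes, we may assume $p=\lfloor(2n-2)/r\rfloor$. We look for polynomials $f(t),g(t)\in V[t]$ of degree $r$, each with $r+1$ linearly independent coefficients, such that
\begin{equation}\label{goal}
\ell_i\big(g(t)\big)=c_i\,t^{a_i}\,\ell_i\big(f(t)\big)\neq0\qquad(i=1,\ldots,2n+1+p).
\end{equation}
Here $c_i\in\CC^*$, and the $a_i\in\{-1,0,1\}$ are not all equal. Substituting $t=e^{z_1}$ then gives the required maps, which are distinct because the $a_i$ are not all equal. The set of $\ell$ for which such polynomials exist is constructible. So it is enough to show that it is Zariski dense.

\smallskip
\noindent\textbf{Case $r<n$.}
Take $\ell_1,\ldots,\ell_s$ and $F_0,G_0$ from Proposition \ref{scroll}. There remain $r+1$ forms to choose. Let $\pi:V\to Y$ be a general quotient of dimension $r+1$. By (i), the images of the maps $aF_0+bG_0$ define a morphism from $\PP^1$ to the Grassmannian of $(r+1)$-dimensional subspaces of $V$. The binary form
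\[
\det\big(\pi(aF_0+bG_0)\big)
\]
of degree $r+1$ defines the pull-back of a general translate of a Schubert divisor. By Kleiman's transversality theorem (\cite{K}), it has $r+1\geq2$ distinct zeros. These avoid any finite set fixed in advance. By (ii), we may thus assume that no $\ell_i(aF_0+bG_0)$, $i\leq s$, vanishes at any of them.

Let $F$ and $G$ be the members of the pencil at two of these zeros. They are injective, and $\ell_iG=c_i\ell_iF\neq0$ for $i\leq s$, with $c_i\in\CC^*$. A square pencil whose determinant has distinct zeros can be diagonalized. So $A=\pi F$ and $B=\pi G$ have rank $r$, distinct kernels and distinct images. Case (1) of Lemma \ref{curve} applies. For a general basis $y_1,\ldots,y_{r+1}$ of $Y^*$, put
\[
\ell_{s+i}=y_i\pi,\qquad f(t)=Fx(t),\qquad g(t)=Gx(t).
\]
We have $y_iA\neq0$ because the basis is general. Then \eqref{goal} holds, with $a_i=0$ for $i\leq s$ and $a_i=1$ for $i>s$. The tuples $\ell$ obtained in this way are dense.

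\smallskip
\noindent\textbf{Case $r=n$.}
Now $p=1$, and there are $2n+2$ forms. Use $\ell_1,\ldots,\ell_{n+1}$ as coordinates on $V$. Choose a general form $\varphi=\ell_{2n+2}$ and a general vector $v\in V$. We first find an invertible diagonal matrix $T$, with $T^2$ not scalar, such that
\begin{equation}\label{triangle}
\varphi(Tv)=\varphi(T^{-1}v)=0 .
\end{equation}
Put $b_1=\varphi_1v_1$, $b_2=\varphi_2v_2$ and $b_3=\sum_{j\geq3}\varphi_jv_j$. These are three general numbers. Choose $u_1,u_2$ with
\[
(b_1u_1+b_3)(b_1u_1^{-1}+b_3)=b_2^2,\qquad u_2=-(b_1u_1+b_3)/b_2 .
\]
Then $u_1^2\neq1$ and $u_2\neq0$, and $T=\mathrm{diag}(u_1,u_2,1,\ldots,1)$ is as required.

Let $\pi:V\to Y=V/\CC v$ be the quotient map, and put $A=\pi$ and $B=\pi T$. Their kernels are spanned by $v$ and $T^{-1}v$, and are distinct. By \eqref{triangle}, there are $\alpha,\beta\in Y^*$ with $\alpha\pi=\varphi T$ and $\beta\pi=\varphi T^{-1}$. They are independent because $T^2$ is not scalar. Moreover
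\[
\alpha A(T^{-1}v)=\beta B(v)=\varphi(v)\neq0 .
\]
So case (2) of Lemma \ref{curve} applies with $E=V$. For a general basis $y_1,\ldots,y_n$ of $Y^*$, put
\[
\ell_{n+1+i}=y_i\pi,\qquad f(t)=x(t),\qquad g(t)=Tx(t).
\]
Then \eqref{goal} holds with $a_i=0$ for the $n+1$ coordinates and $a_i=1$ for the next $n$ forms. The last identity of Lemma \ref{curve} reads $\varphi(f)=t\,\varphi(g)$, which is \eqref{goal} with $a_{2n+2}=-1$. Again, the tuples $\ell$ obtained are dense.
\end{proof}

Theorems \ref{unique} and \ref{sharp} together give our final result.

\begin{Cor}\label{exact}
Let $n\geq2$ and $1\leq r\leq n$. For $q$ general hyperplanes in $\PP^n$, the following are equivalent:
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item whenever meromorphic maps $f,g:\CC^m\dashrightarrow\PP^n$ share the hyperplanes and $\dim\langle f\rangle\geq r$, we have $f=g$;
\item $q\geq 2n+2+\lfloor(2n-2)/r\rfloor$.
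\end{enumerate}
In particular, the numbers $2n+3$ and $4n$ in Corollary \ref{twocases} are the smallest possible.
\end{Cor}

\begin{Rmk}
For $n=r=1$ the formula returns Nevanlinna's number $4$. For $n\geq2$, the case $r=n$ of Theorem \ref{sharp} shows that Zariski density cannot be weakened to linear nondegeneracy in the theorem of \cite{Z2} on $2n+2$ general hyperplanes. Exactly one more hyperplane is needed.
\end{Rmk}

\end{document}
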